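\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hol}{\mathrm{Hol}^{\circ}}

\begin{document}

\title[Decomposition of $K$-trivial Moishezon manifolds]{A direct proof of the
decomposition theorem for $K$-trivial Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact Fujiki manifold with vanishing first Chern class, which is Moishezon
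or has dimension at most four. Biswas, Cao, Dumitrescu and Guenancia deduced a
Beauville--Bogomolov decomposition of $X$ from the decomposition theorem for singular
K\"ahler varieties. We give a short proof which does not use the singular theorem. The main
point is that a Ricci-flat metric, defined on $X$ outside a subset of codimension at least
two, has no local holomorphic Killing fields in its non-flat directions. The compactness of
the leaves of its de Rham foliations then comes from the finiteness of the volume.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Up to a finite \'etale cover, a compact K\"ahler manifold with vanishing first Chern class
is the product of a torus and of irreducible Calabi--Yau and holomorphic symplectic
manifolds \cite{Be,Bo}. The usual proof applies the splitting theorems of de Rham and
Cheeger--Gromoll to Yau's Ricci-flat metric, and both theorems require completeness. If the
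manifold is only bimeromorphic to a K\"ahler one, the natural Ricci-flat metrics live on a
Zariski open subset and are incomplete. We show that such a metric is still enough to split
the manifold.

\subsection{The decomposition theorem for Moishezon manifolds}

All manifolds and covers are connected. A compact complex manifold is \emph{Fujiki}
(respectively, \emph{Moishezon}) if it is bimeromorphic to a compact K\"ahler
(respectively, projective) manifold. Both classes are stable under finite \'etale covers and
under passing to a factor of a product. As in \cite{BCDG}, a Fujiki manifold $Y$ with
trivial canonical bundle is called
\begin{enumerate}[label=$\bullet$]
\item \emph{irreducible Calabi--Yau} (ICY) if its finite \'etale covers have no nonzero
holomorphic $p$-forms for $0<p<\dim Y$;
\item \emph{irreducible holomorphic symplectic} (IHS) if it has a holomorphic symplectic
form which generates the algebra of holomorphic forms of each finite \'etale cover.
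\end{enumerate}
For varieties with terminal singularities, one uses reflexive forms and quasi-\'etale covers
in these definitions. Our goal is a new proof of the following result.

\begin{bigthm}[{\cite[Theorem~A]{BCDG}}]\label{thma}
Suppose that the compact Fujiki manifold $X$ has $c_1(X)=0$ in $H^2(X,\R)$, and that $X$ is
Moishezon or $\dim X\le 4$. Then some finite \'etale cover of $X$ is isomorphic to
\[
T\times\prod_{i\in I}Y_i\times\prod_{j\in J}Z_j,
\]
with $T$ a compact complex torus, each $Y_i$ an ICY manifold and each $Z_j$ an IHS manifold.
In addition, each $Y_i$ (respectively, $Z_j$) is bimeromorphic to an ICY (respectively, IHS)
K\"ahler variety with terminal singularities.
\end{bigthm}

\subsection{Earlier work}

The proof in \cite{BCDG} passes to a minimal model of $X$ and applies to it the singular
decomposition theorem \cite{Dr2,GGK,HP2,BGL}. The product structure is then carried back to
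$X$ by means of Bishop's theorem, Reeb stability and the Barlet space. Most of the
difficulty lies in the singular theorem. It rests on algebraicity criteria for foliations
and, in the K\"ahler case, on deformation to the projective case; see \cite{Ca,Gu} for
streamlined accounts. More recently, a singular Cheeger--Gromoll theorem has been obtained
through the theory of RCD spaces \cite{GSS,FGSW}. That approach also controls fundamental
groups, which ours does not.

We use none of these results. We share with \cite{BCDG} three inputs: the fact that $K_X$
is torsion, the minimal model (whose existence is part of the conclusion of
Theorem~\ref{thma}), and its Ricci-flat metric. Beyond these, we only need classical
theorems of differential geometry, due to Berger--Simons, Bieberbach, Corlette and Nomizu.

\medskip

{\it A few words on the proof of Theorem~\ref{thma}.}

\noindent
The Ricci-flat metric is defined on an open set $U\subset X$ whose complement has
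codimension at least two. Since $X$ is smooth, the parallel subbundles of $T_U$ extend to
regular foliations on $X$. There are three steps.

$\bullet$ A Liouville theorem on $U$ gives a Bochner principle with coefficients in a vector
bundle (Proposition~\ref{bochner}). For ordinary tensors, this principle is due to
\cite{GGK,CGGN}; see also \cite{BDG}.

$\bullet$ We apply it to the local system of Killing fields, endowed with a harmonic metric,
and find that there are no local holomorphic Killing fields in the non-flat directions
(Proposition~\ref{killing}). A leaf can then return only boundedly often to a non-flat
transversal, so almost every leaf is compact (Proposition~\ref{compact}). This is our
substitute for the Cheeger--Gromoll theorem. The link between Killing fields and closures of
leaves comes from Molino's theory \cite{Mo}, and the use of Ricci-flatness on a Higgs field
appears in \cite{BBGL} for smooth compact manifolds.

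$\bullet$ Two complementary compact leaves with trivial holonomy give a product cover
(Proposition~\ref{product}). This is an elementary variant of the stability and splitting
theorems of \cite{EMS,Pe,DPPT}, with an invariant volume form in place of a K\"ahler form.

\section{The Ricci-flat metric and the Bochner principle}\label{sec metric}

Let $X$ be as in Theorem~\ref{thma}, of dimension $n\ge1$. Its canonical bundle is torsion
\cite[Theorem~1.5]{To}. After a finite \'etale cover, we may and do assume that $X$ carries
a nowhere vanishing holomorphic $n$-form $\Omega$.

\subsection{The minimal model}

\begin{theorem}[{\cite{BCHM}, \cite[Corollaire~3.4]{Dr1}, \cite[Theorem~1.1]{HP1},
\cite[Theorem~1.1]{DHP}}]\label{mmp}
Let $X'$ be a compact K\"ahler manifold whose Kodaira dimension and numerical dimension are
zero. If $X'$ is projective or $\dim X'\le4$, then $X'$ is bimeromorphic to a normal compact
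K\"ahler variety $\widehat X$ with terminal singularities and nef canonical class.
\end{theorem}

This applies to a projective or K\"ahler modification $X'$ of $X$, because $K_{X'}$ is an
effective exceptional divisor. As in \cite{BCDG}, the map $X\dashrightarrow\widehat X$ is an
isomorphism in codimension one. Indeed, on a common resolution with projections $p$ and $q$,
write
\[
p^*K_X+E_p=q^*K_{\widehat X}+E_q ,
\]
where $E_p$ and $E_q$ are effective and their components are exactly the exceptional
divisors of $p$ and of $q$. Then $E_p-E_q$ is $p$-nef and $E_q-E_p$ is $q$-nef, so $E_p=E_q$
by the negativity lemma \cite[Lemma~1.3]{Wa}.

Thus $X$ and $\widehat X$ share a Zariski open set $U$ whose complement has codimension at
least two in both. Since $X$ is smooth, $\pi_1(U)=\pi_1(X)$. Hence covers and local systems
extend from $U$ to $X$, and so do holomorphic sections of vector bundles on $X$, by Hartogs'
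theorem.

\subsection{The metric}

By Hironaka's theorems, we can blow up an ideal with zero set $\widehat X\setminus U$ so as
to obtain a smooth $W$ which maps holomorphically to $X$. Let $E$ be the exceptional
divisor, so that $W\setminus E=U$, and let $\beta$ be the pull-back to $W$ of a K\"ahler
form on $\widehat X$. Since $-E$ is ample over $\widehat X$, there are a Hermitian metric on
$\cO_W(E)$ and $\delta>0$ such that $\psi:=\log|s_E|^2\le-1$ and
\[
\om_W:=\beta+\delta\,\ddb\psi
\]
extends from $U$ to a K\"ahler form on $W$. The letter $C$ will denote various positive
constants.

\begin{theorem}[{\cite{EGZ,Pa}; see also \cite[Appendix~B]{BBEGZ}}]\label{egz}
There is a bounded $\beta$-plurisubharmonic function $\varphi$ on $W$, smooth on $U$, such
that $\om:=\beta+\ddb\varphi$ is a K\"ahler form on $U$ and $\om^n$ is a constant multiple of
$\Omega\wedge\overline\Omega$. Moreover, $\om\le e^{-C\psi}\om_W$.
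\end{theorem}

The last inequality is the Laplacian estimate by which smoothness is proved. It is usually
not stated separately, so we recall how it arises. Write $\om^n=f\om_W^n$. Then $\varphi$ is
a limit, as $t\to0^+$, of uniformly bounded functions $\varphi_t$ such that
$\om_t=\beta+t\om_W+\ddb\varphi_t$ solves $\om_t^n=c_t(f+t)\om_W^n$ with $c_t\to1$. As
$\ddb\log(f+t)\ge-C\om_W$, the Aubin--Yau inequality reads
$\Delta_{\om_t}\log\tr_{\om_W}\om_t\ge-C\tr_{\om_t}\om_W$. At a maximum point of
$\log\tr_{\om_W}\om_t-(C+1)(\varphi_t-\delta\psi)$, this bounds $\tr_{\om_t}\om_W$, hence
also $\tr_{\om_W}\om_t$, and the estimate follows.

The metric $\om$ is Ricci-flat, and therefore real analytic. Set
$\Delta=\tr_\om\ddb$. We will use two properties of $\om$:
\begin{gather}
e^{C\psi}\om_W\le\om\le e^{-C\psi}\om_W,\label{growth}\\
\Delta\psi\in L^1(U,\om^n)\quad\text{and}\quad\int_U\Delta\psi\;\om^n=0.\label{mass}
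\end{gather}
The lower bound in \eqref{growth} follows from the upper one, since $f\ge e^{C\psi}$. As for
\eqref{mass}, the potential $\varphi$ is bounded, so the Bedford--Taylor product $\om^{n-1}$
is a closed positive current on $W$, in the class $[\beta]^{n-1}$, with no mass on $E$. The
form $\ddb\psi$ extends smoothly to $W$ and represents $-2\pi[E]$. The integral is therefore
a multiple of $[E]\cdot[\beta]^{n-1}$, which is zero because the image of $E$ in
$\widehat X$ has dimension at most $n-2$.

The data $U$, $W$, $\psi$, $\om$ pull back to any finite \'etale cover of $X$, and
\eqref{growth} and \eqref{mass} persist. Hence everything below applies to such covers too.

\subsection{The Bochner principle}

\begin{lemma}\label{liouville}
If a smooth function $u$ on $U$ satisfies $\Delta u\ge0$ and $u\le-C\psi$, then
$\Delta u=0$.
\end{lemma}

\begin{proof}
Put $v=u+(C+1)\psi$. As $v\le\psi$, the sets $U_t=\{v>-t\}$ are relatively compact in $U$,
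and they exhaust $U$. If $-t$ is a regular value of $v$, Stokes' formula gives
$\int_{U_t}\Delta v\;\om^n\le0$, that is,
\[
\int_{U_t}\Delta u\;\om^n\le-(C+1)\int_{U_t}\Delta\psi\;\om^n .
\]
By \eqref{mass}, the right-hand side tends to zero as $t\to+\infty$.
\end{proof}

\begin{proposition}\label{bochner}
Let $H$ be a holomorphic vector bundle on $W$ with a smooth Hermitian metric, and let
$K=\tr_\om(iR_H)$ be its mean curvature on $U$. Let $s$ be a meromorphic section of
$T_W^{\otimes a}\otimes(T_W^*)^{\otimes b}\otimes H$ which is holomorphic on $U$. If
$\langle Ks,s\rangle\le0$ on $U$, then $s$ is parallel on $U$ and $\langle Ks,s\rangle=0$.
In particular, holomorphic tensors on $X$ are parallel on $U$.
\end{proposition}

\begin{proof}
Norms and connections are those induced by $\om$ and by the metric of $H$. Since $\om$ is
Ricci-flat, Bochner's formula reads $\Delta|s|^2=|\nabla s|^2-\langle Ks,s\rangle$. By the
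Cauchy--Schwarz inequality, $u=\log(1+|s|^2)$ satisfies
\[
\Delta u\ge\frac{|\nabla s|^2}{(1+|s|^2)^2}-\frac{\langle Ks,s\rangle}{1+|s|^2}\ge0 .
\]
As $s$ is meromorphic, \eqref{growth} gives $u\le-C\psi$. Now apply Lemma~\ref{liouville}.
\end{proof}

\section{Killing fields and compact leaves}\label{sec leaves}

\subsection{The de Rham foliations}\label{derham}

We write $\Hol$ for the restricted holonomy group of $(U,\om)$. In the rest of the paper,
the holonomy \emph{of a leaf} is meant in the sense of foliation theory.

Each tangent space of $U$ is the orthogonal sum of the subspace fixed by $\Hol$ and of
irreducible complex subspaces, which are unique up to order. This does not require
completeness; see \cite[Chapter~IV, \S5 and Chapter~IX, \S8]{KN}. Parallel transport permutes
the irreducible summands. After a finite \'etale cover, we thus have parallel subbundles
\begin{equation}\label{split}
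T_U=F_0\oplus F_1\oplus\cdots\oplus F_m ,
\end{equation}
where $F_0$ is flat and $F_1\oplus\cdots\oplus F_m$ contains no nonzero vector fixed by
$\Hol$.

Let $F$ be the sum of some of the $F_i$, and $G$ the sum of the others. The projection onto
$F$ is parallel, hence holomorphic, so it extends to an idempotent endomorphism of $T_X$.
Thus $T_X=F\oplus G$. Both subbundles are involutive on $U$, hence on $X$. It follows that
$X$ is covered by \emph{product charts} $A\times B$, where $A$ and $B$ are balls, $F=T_A$ and
$G=T_B$. A product chart contained in $U$ is a product of Ricci-flat K\"ahler manifolds.

In an arbitrary product chart, the volume form induced by $\om$ on the leaves of $F$ is
$e^\lambda$ times the Euclidean one. The function $\lambda$ is defined on the trace of $U$,
where it is pluriharmonic and constant along $G$. Since $\partial\lambda$ is holomorphic,
$\lambda$ extends to the whole chart. We obtain on all of $X$ a smooth positive volume form
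$\mu_F$ along $F$, which in each product chart is pulled back from $A$. We define $\mu_G$
likewise.

\subsection{Killing fields}

We need the existence of harmonic metrics.

\begin{theorem}[{\cite{Co}, \cite[\S1]{Si}}]\label{corlette}
A flat bundle $(V,D)$ with irreducible monodromy on a compact K\"ahler manifold has a
Hermitian metric $h$ with the following property. If we write $D=D_h+\theta+\theta^*$, with
$D_h$ unitary and $\theta$ of type $(1,0)$, then
\[
D_h\theta=0,\qquad\theta\wedge\theta=0,\qquad D_h^2=-[\theta,\theta^*].
\]
\end{theorem}

\begin{proposition}\label{killing}
No nonzero germ of holomorphic Killing field of $(U,\om)$ is tangent to
$F_1\oplus\cdots\oplus F_m$.
\end{proposition}

\begin{proof}
On a real analytic Riemannian manifold, the germs of Killing fields form a local system of
finite rank \cite{No}. Being holomorphic and being tangent to $F_1\oplus\cdots\oplus F_m$ are
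preserved by analytic continuation. The $(1,0)$-parts of the fields in question therefore
span a complex local system of holomorphic vector fields on $U$. Suppose that it is nonzero,
and choose an irreducible local subsystem $V$. Then $V$ extends to $X$, and so does the
nonzero evaluation map
\[
e:V\otimes\cO\longrightarrow F_1\oplus\cdots\oplus F_m\subset T_X .
\]

Pull $V$ back to $W$ and apply Theorem~\ref{corlette}. Then $\theta$ is a holomorphic
$1$-form on $W$ with values in $H=\operatorname{End}(V,D_h^{0,1})$. At a point of $U$, write
$\theta=\sum\theta_j\,dz_j$ in an $\om$-orthonormal coframe. The mean curvature of $H$ is
$K=-\operatorname{ad}\sum_j[\theta_j,\theta_j^*]$. Since $[\theta_j,\theta_l]=0$, the Jacobi
identity gives
\[
\langle K\theta,\theta\rangle
=-\sum_{j,l}\big\langle[\theta_j,[\theta_j^*,\theta_l]],\theta_l\big\rangle
=-\sum_{j,l}\big|[\theta_j^*,\theta_l]\big|^2\le0 .
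\]
By Proposition~\ref{bochner}, we get $[\theta,\theta^*]=0$.

The connection $D_h-\theta+\theta^*$ is unitary and has the same $(0,1)$-part as $D$, so it
is the Chern connection of $(V\otimes\cO_W,h)$. Its curvature is $-2[\theta,\theta^*]=0$.
Apply Proposition~\ref{bochner} again, now with $H=V^*\otimes\cO_W$ and $s=e$. It shows that
$e$ is a parallel map from a flat bundle to $T_U$. Its image therefore consists of vectors
fixed by $\Hol$. This forces $e=0$, a contradiction.
\end{proof}

\subsection{Compact leaves}

\begin{proposition}\label{compact}
Let $T_X=F\oplus G$ be as in \S\ref{derham}, with $F_0\subset F$. Then for almost every
$x\in X$, the leaf of $F$ through $x$ is compact and has trivial holonomy.
\end{proposition}

\begin{proof}
We may assume that $G\ne0$. Fix a product chart $A\times B\subset U$ and a ball
$B_1\Subset B$. It suffices to treat the leaf $L_b$ through the plaque $A\times\{b\}$ for
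almost every $b\in B_1$. By Proposition~\ref{killing}, the real analytic K\"ahler manifold
$B$ has no nonzero local holomorphic Killing field.

\medskip

{\bf Step 1. Each leaf meets $B_1$ in at most $N$ points, for some constant $N$.}

Let $P$ be the unitary frame bundle of $B$. Call two frames equivalent if a germ of
holomorphic isometry carries one to the other. We claim that every $u_0\in P$ has a
neighborhood in which distinct frames are inequivalent.

For frames $u,u'$ near $u_0$, consider the map $g_{u,u'}=\exp_{u'}\circ\exp_u^{-1}$, where
$\exp_u$ denotes normal coordinates based on $u$. It is defined and real analytic on a fixed
ball around the base point of $u_0$. It depends smoothly on $(u,u')$, it carries $u$ to $u'$,
and $g_{u,u}=\mathrm{id}$. If $u$ and $u'$ are equivalent, then $g_{u,u'}$ is a holomorphic
isometry near the base point of $u$, hence on the whole ball by analyticity.

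Suppose that equivalent frames $u_k\ne u_k'$ both tend to $u_0$. Work in local coordinates
and put $\varepsilon_k=|u_k'-u_k|$. Along a subsequence, $(u_k'-u_k)/\varepsilon_k$ tends to
a vector $w\ne0$. Then $(g_{u_k,u_k'}-\mathrm{id})/\varepsilon_k$ converges smoothly to the
derivative $\xi$ of $u'\mapsto g_{u_0,u'}$ at $u_0$ in the direction $w$. This vector field
is holomorphic and Killing. It is nonzero, because its lift to $P$ takes the value $w$ at
$u_0$. This contradiction proves the claim.

Cover the compact set $P|_{\overline B_1}$ by $N$ such neighborhoods. The set $L_b\cap U$ is
connected, being the complement of a proper analytic subset of $L_b$. Holonomy along a path
in $L_b\cap U$ is a holomorphic isometry. Hence the points where $L_b$ meets $B_1$ carry
mutually equivalent frames, and there are at most $N$ of them.

\medskip

{\bf Step 2. Counting plaques.}

Cover $X$ by finitely many product charts, each relatively compact in a larger one. Let
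$\Sigma$ be the disjoint union of their second factors, so that a point $y\in\Sigma$ is a
plaque of a leaf $L_y$. The form $\mu_G$ defines finite measures on $B_1$ and on $\Sigma$,
which are preserved by holonomy. The set of pairs $(b,y)\in B_1\times\Sigma$ with $L_b=L_y$
is a countable union of graphs of holonomy maps. Cut it into disjoint Borel pieces of these
graphs. Each piece has projections of equal measure in $B_1$ and in $\Sigma$. Summing over
the pieces, we find
\[
\int_{B_1}\#(L_b\cap\Sigma)\,d\mu_G(b)=\int_\Sigma\#(L_y\cap B_1)\,d\mu_G(y)
\le N\mu_G(\Sigma)<\infty .
\]
So for almost every $b$, the leaf $L_b$ has finitely many plaques, and is therefore compact.

Finally, if $L_b$ has nontrivial holonomy, then $b$ is fixed by one of countably many
holonomy maps which have connected domain and differ from the identity. The fixed sets of
these maps are proper analytic subsets, so they have measure zero.
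\end{proof}

\section{The decomposition theorem}

\subsection{A criterion for a product cover}

The next statement involves no K\"ahler or Fujiki hypothesis.

\begin{proposition}\label{product}
Let $X$ be a compact complex manifold with $T_X=F\oplus G$, where $F$ and $G$ are regular
holomorphic foliations. Assume that there is a smooth positive volume form $\mu_F$ along $F$
which is pulled back from $A$ in each product chart $A\times B$. If the leaf $L$ of $F$ and
the leaf $M$ of $G$ through a point $x$ are compact with trivial holonomy, then there is a
finite \'etale cover $L\times M\to X$.
\end{proposition}

\begin{proof}
Call a map from an open subset of a product to $X$ \emph{adapted} if it is a local
biholomorphism carrying the two product foliations to $F$ and $G$. The germ of an adapted map
at a point is determined by its restrictions to the two axes through that point. We use the
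following construction, due to Reeb.

\begin{enumerate}[label=$(*)$]
\item Let $f$ be a local biholomorphism from $L$ onto a leaf of $F$, such that the holonomy
along $f\circ\gamma$ is trivial for every loop $\gamma$ in $L$ based at $x$. If $S$ is a small
neighborhood of $f(x)$ in its $G$-leaf, there is an adapted map $L\times S\to X$ which is $f$
on $L\times\{f(x)\}$ and the inclusion on $\{x\}\times S$.
\end{enumerate}
To obtain it, slide $S$ along the images of paths in $L$. The resulting germs do not depend on
the paths, and $S$ can be chosen uniformly because $L$ is compact.

Exchanging the roles of $L$ and $M$, we get an adapted map $\Phi:L_0\times M\to X$ which is
the inclusion on both axes; here $L_0$ is a connected neighborhood of $x$ in $L$. Consider the
points of $M$ having a neighborhood $S$ such that $\Phi|_{L_0\times S}$ extends to an adapted
map on $L\times S$. These extensions are unique, so they glue. The points in question form an
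open set, which contains $x$ by $(*)$. Let $M'$ be the component containing $x$. It is enough
to show that $M'$ is closed. For then $\Phi:L\times M\to X$ is a local biholomorphism of
compact manifolds, hence a finite \'etale cover.

Let $y_k\in M'$ converge to $y\in M$, and put $f_k=\Phi(\cdot,y_k)$. Then $L_k=f_k(L)$ is the
leaf of $F$ through $y_k$. Denote by $L_\infty$ the leaf of $F$ through $y$.

\medskip

{\bf Step 1. The leaf $L_\infty$ is compact, and the $L_k$ approach it.}

Since $\Phi$ is adapted and $M'$ is connected, $f_k^*\mu_F=\mu_F$. So the volume of $L_k$ is
at most that of $L$. Fix a finite atlas of product charts, each relatively compact in a larger
one. The volumes of its plaques are bounded below, so the number of plaques of $L_k$ is
bounded independently of $k$. Any finite set of distinct plaques of $L_\infty$ slides to
distinct plaques of $L_k$ for large $k$. Hence $L_\infty$ has finitely many plaques and is
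compact. Moreover, each point of $L_k$ is joined to $y_k$ by a path in $L_k$ of uniformly
bounded length. By Ascoli's theorem, every neighborhood of $L_\infty$ contains $L_k$ for large
$k$.

\medskip

{\bf Step 2. The map $\Phi$ extends near $L\times\{y\}$.}

Being compact and transverse to $G$, the leaf $L_\infty$ has a neighborhood which retracts
holomorphically onto it along the plaques of $G$. Call this retraction $r$. For large $k$, the
map $r\circ f_k:L\to L_\infty$ is a local biholomorphism, and it agrees with $\Phi(\cdot,y)$
near $x$. By the identity theorem, it is a map $f$ independent of $k$. By Step~1, $f_k$ tends
to $f$ uniformly.

Let $\gamma$ be a loop in $L$ based at $x$. The holonomy along $f\circ\gamma$ is defined on a
connected neighborhood of $y$ in $M$. For large $k$, its germ at $y_k$ is the holonomy along
the nearby loop $f_k\circ\gamma$. This germ is trivial, because $\Phi(\gamma,y')$ is a loop for
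all $y'$ near $y_k$. By the identity theorem, the holonomy along $f\circ\gamma$ is trivial as
well. Now $(*)$ gives an adapted map on $L\times S$, with $S$ a connected neighborhood of $y$.
It agrees with $\Phi$ near $(x,y)$, hence on $L_0\times S$. Thus $y\in M'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thma}}

We argue by induction on $n$, the case $n=0$ being trivial. The hypotheses pass to finite
\'etale covers and to the factors of a product. It is therefore enough, for the first
assertion, to find a finite \'etale cover of $X$ which is a torus, or a product of two manifolds
of smaller dimension, or ICY, or IHS. We keep the notation of Sections~\ref{sec metric}
and~\ref{sec leaves}, and distinguish three cases according to \eqref{split}.

\medskip

{\bf Step 1. The case $F_0=0$ and $m\ge2$.}

Take $F=F_1$ and $G=F_2\oplus\cdots\oplus F_m$. Proposition~\ref{compact} applies to both
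foliations, so there is a point through which both leaves are compact with trivial holonomy.
Proposition~\ref{product} gives a product cover.

\medskip

{\bf Step 2. The case $F_0\ne0$.}

Take $F=F_0$, of rank $k$, and let $\pi:\widetilde X\to X$ be the universal cover. The set
$\pi^{-1}(U)$ is simply connected, so $F$ has a parallel unitary frame on it. The vector fields
of this frame are holomorphic, commute, and preserve $F$ and $G$. They extend to a frame of $F$
on $\widetilde X$, since its determinant cannot vanish only in codimension two or more. The
group $\pi_1(X)$ acts on their span $\C^k$ through a unitary representation $\rho$. Hence the
fields have constant length for a metric on $F$ pulled back from the compact manifold $X$, and
they are complete. Their flows define a locally free holomorphic action $v\mapsto\tau_v$ of
$\C^k$ on $\widetilde X$, with $\gamma\tau_v\gamma^{-1}=\tau_{\rho(\gamma)v}$ for
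$\gamma\in\pi_1(X)$. The subgroup
\[
\Lambda=\{v\in\C^k\mid\pi\circ\tau_v=\pi\}
\]
is discrete and invariant under $\rho$.

We claim that $\Lambda$ is a lattice. By Proposition~\ref{compact}, some point
$\pi(\widetilde x)$ lies on a compact leaf $L$ of $F$ with trivial holonomy. The map
$w\mapsto\pi(\tau_w\widetilde x)$ is the universal covering of the compact flat manifold $L$.
By Bieberbach's theorem, it is invariant under a lattice of translations. For $v$ in this
lattice, $\pi\circ\tau_v$ and $\pi$ agree on the $F$-leaf of $\widetilde x$. On a $G$-plaque
through $\widetilde x$, they differ by the holonomy of the loop
$t\mapsto\pi(\tau_{tv}\widetilde x)$, $0\le t\le1$, which is trivial. Both maps preserve the
foliations, so they agree near $\widetilde x$, and then everywhere. Thus $v\in\Lambda$, which
proves the claim.

A unitary group preserving a lattice is finite, so we may replace $X$ by
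$\widetilde X/\ker\rho$. The deck transformations $\tau_v$, $v\in\Lambda$, commute with the
action of $\C^k$ and so belong to $\ker\rho$. Hence the torus $T=\C^k/\Lambda$ acts on $X$,
preserving $G$, and its orbits are the leaves of $F$.

The dual coframe of $F$ now gives $k$ holomorphic $1$-forms on $X$ with common kernel $G$.
Every holomorphic $1$-form is parallel by Proposition~\ref{bochner}, so it vanishes on $G$. The
differential of the Albanese map of the Fujiki manifold $X$ therefore has kernel $G$, and a
connected component $M$ of one of its fibers is a compact leaf of $G$. The action map
$T\times M\to X$ is a local biholomorphism, hence a finite \'etale cover. Since $\dim T>0$, this
cover is a torus or a product of two manifolds of smaller dimension.

\medskip

{\bf Step 3. The case $F_0=0$ and $m=1$.}

Here $\Hol$ is irreducible. The metric is not locally symmetric, being Ricci-flat and not flat.
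By the Berger--Simons theorem, which is local, $\Hol$ is $\mathrm{SU}(n)$ or $\mathrm{Sp}(n/2)$;
see \cite[Chapter~10]{Bes}. Finite \'etale covers have the same restricted holonomy, and their
holomorphic forms are $\Hol$-invariant by Proposition~\ref{bochner}.

The group $\mathrm{SU}(n)$ fixes no nonzero $(p,0)$-form for $0<p<n$, so in the first case $X$ is
ICY. In the second case, the invariant $(p,0)$-forms are the multiples of the powers of a
symplectic form $\sigma$. Parallel transport acts on the line $\C\sigma$ by a character of
$\pi_1(U)$. This character has finite order, because $\sigma^{n/2}$ is a nonzero multiple of the
parallel form $\Omega$. After a finite \'etale cover, $\sigma$ is thus a parallel form on $U$. It
extends to a closed holomorphic $2$-form on $X$ whose top power is a nonzero multiple of
$\Omega$. Hence $X$ is IHS.

\medskip

{\bf Step 4. K\"ahler models of the factors.}

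Let $Y$ be an ICY or IHS factor. It satisfies the hypotheses of the theorem. By
Section~\ref{sec metric}, it shares with a terminal K\"ahler variety $\widehat Y$ a Zariski open
set $U$ whose complement has codimension at least two in both. A quasi-\'etale cover
$\widehat Y'\to\widehat Y$ restricts to an \'etale cover $U'\to U$, which extends to an \'etale
cover $Y'\to Y$. Reflexive forms on $\widehat Y'$ and holomorphic forms on $Y'$ both coincide
with holomorphic forms on $U'$. The volume form of $Y$ has no zeros on $U$, hence none on the
smooth locus of $\widehat Y$. So $K_{\widehat Y}$ is trivial, and in the IHS case $\sigma$ is
symplectic on that locus. Therefore $\widehat Y$ is ICY or IHS, of the same type as $Y$. This
completes the proof of Theorem~\ref{thma}. \qed

\begin{remark}
If one grants the singular decomposition theorem, Proposition~\ref{product} alone carries
products back to $X$. Suppose that $\widehat X=Y_1\times Y_2$ with $K_{Y_1}$ trivial. The
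splitting of $T_U$ and the volume form of $Y_1$ extend to $X$ by Hartogs' theorem. The leaves
through a point of $U$ are the closures of fibers of the two projections, so they are compact.
Their holonomy is trivial, because the projections are submersive first integrals on $U$.
\end{remark}

\begin{remark}
The assumption that $X$ is Moishezon or has dimension at most four was used only through
Theorem~\ref{mmp}, as is also the case in \cite{BCDG}. The recent preprints
\cite[Theorem~6.3]{MZ} and \cite{HW} construct the required minimal models in every dimension.
Granting either of them, the proof above applies unchanged to all compact Fujiki manifolds with
vanishing first Chern class. Our proof of Theorem~\ref{thma} does not depend on these preprints.
\end{remark}

\end{document}
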